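\documentclass[12pt, leqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\qn}{\mathfrak{q}(n)}
\newcommand{\gln}{\mathfrak{gl}(n)}
\newcommand{\Oint}{\mathcal{O}_{int}^{\ge 0}}
\newcommand{\ol}{\overline}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\te}{\tilde{e}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\tk}{\tilde{k}}
\newcommand{\teone}{\te_{\ol 1}}
\newcommand{\tfone}{\tf_{\ol 1}}
\newcommand{\tkone}{\tk_{\ol 1}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\gen}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
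\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Queer crystal bases: a short proof]
{Crystal Bases for the Quantum Queer Superalgebra:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Grantcharov, Jung, Kang,
Kashiwara and Kim on the existence and uniqueness of crystal bases for
$U_q(\qn)$-modules in the category $\Oint$. All parts of the theorem
follow from one property: the highest weight vectors of a crystal lift
to the module. We verify it by a bracketing argument on words and a
dimension count.
\end{abstract}

\maketitle

\section{Introduction}

Kashiwara's crystal bases \cite{Kas90, Kas91} turn questions about
representations of quantum groups into questions about colored graphs.
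To extend them to a Lie superalgebra, one first singles out a
semisimple category of modules. The natural choice is generated by the
tensor powers of the vector representation $\V$. For
$\mathfrak{gl}(m|n)$, crystal bases of such modules were constructed by
Benkart, Kang and Kashiwara \cite{BKK}.

For the queer Lie superalgebra $\qn$, the tensor representations go
back to Sergeev \cite{Ser} and the quantum group $U_q(\qn)$ to
Olshanski \cite{Ol}. The corresponding category $\Oint$ was shown to be
semisimple in \cite{GJKK}. Its highest weight spaces are Clifford
modules, so a vertex of a crystal has to stand for a subspace rather
than a vector. Crystal bases of this kind were introduced by
Grantcharov, Jung, Kang, Kashiwara and Kim, who announced their
existence and uniqueness in \cite[Theorem 4.1]{GJKKK1} and proved it in
\cite{GJKKK2}. That proof has three main parts. The module
$\V\otimes M$ is decomposed in advance, by means of the classical limit
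and central characters. The highest weight vectors in tensor powers of
the crystal $\B$ of $\V$ are described recursively. Finally, the
assertions of the theorem are proved together by interlocking
inductions. Later combinatorial work, such as \cite{GJKKK3, CK, GHPS},
builds on this theorem, and we know of no other proof of it.

The aim of this paper is to prove the full theorem more simply. There
are three ideas. First, we pass from highest to lowest weight words,
where the odd operators are controlled by following the position of a
single letter under the Weyl group (Proposition~\ref{prop:words}).
Second, if the highest weight vectors of a crystal lift to the module,
then the crystal basis splits by Nakayama's lemma, and each connected
component has just one highest weight vector (Lemma~\ref{lem:split}).
Third, we construct the crystal of a strict partition $\nu$ by adding a
box to the \emph{last} row. The lifting property can then fail in only
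one new weight, $\nu-\al_{\ell(\nu)}$, and three explicit words show
that it does not (Proposition~\ref{prop:good}). The induction carries
a single statement, and the decomposition of $\V\otimes M$ comes out as
a consequence. Besides the usual crystal theory of $\gln$, we quote
only the triangular decomposition and the complete reducibility theorem
of \cite{GJKK}. We make no further use of the classical limit, and none
of central characters or character formulas.

Several ingredients are known, and we reprove them here. The tensor
product rule and the comultiplication formulas behind it are from
\cite{GJKKK1, GJKKK2}. The reflection argument of
Lemmas~\ref{lem:reflect} and~\ref{lem:clifford} also comes from
\cite{GJKKK2}. The statement of Proposition~\ref{prop:words} is
\cite[Corollary 1.16]{GJKKK3}. There it is deduced from the results of
\cite{GJKKK2}, whereas we prove it directly and reverse the
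implication. The first step of our proof of it is close to
\cite[Proposition 2.9]{GHPS}, which treats highest weight words.
Building crystal bases by tensoring with $\V$ is the strategy of
\cite{BKK, GJKKK2}, and the use of Nakayama's lemma follows
\cite{Kas91}.

\section{The quantum queer superalgebra}

Put $\F=\C((q))$ and $\A=\C[[q]]$, and fix $n\ge2$. Let
$P^\vee=\bigoplus_{j=1}^n\Z k_j$ and $P=\bigoplus_{j=1}^n\Z\ep_j$ be
dual lattices. We write $\mu_j=\langle k_j,\mu\rangle$,
$\al_i=\ep_i-\ep_{i+1}$ and $h_i=k_i-k_{i+1}$. The Weyl group is the
symmetric group on $\{1,\dots,n\}$, with simple reflections $s_i$ and
longest element $w_0$. Let $P^{\ge0}$ be the set of weights with all
$\mu_j\ge0$. Let $\Lambda^+\subset P^{\ge0}$ be the set of
\emph{strict partitions}, that is, of those $\la$ with
$\la_1>\dots>\la_r>0=\la_{r+1}=\dots=\la_n$ for some
$r=\ell(\la)\ge0$. We set $|\la|=\sum_j\la_j$ and
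$[m]=(q^m-q^{-m})/(q-q^{-1})$.

The $\F$-superalgebra $U=U_q(\qn)$ has even generators $e_i,f_i,q^h$
and odd generators $e_{\ol i},f_{\ol i},k_{\ol j}$, where $1\le i<n$,
$1\le j\le n$ and $h\in P^\vee$. A complete list of relations is in
\cite[Definition 1.1]{GJKKK2}; we need only the following ones. The
even generators satisfy the relations of $U_q(\gln)$. The elements
$e_{\ol i},f_{\ol i},k_{\ol j}$ have weights $\al_i,-\al_i,0$. Moreover,
\begin{gather}
k_{\ol i}k_{\ol j}+k_{\ol j}k_{\ol i}
 =2\delta_{ij}\,\frac{q^{2k_j}-q^{-2k_j}}{q^2-q^{-2}},\label{eq:cliff}\\
k_{\ol i}f_i-qf_ik_{\ol i}=-f_{\ol i}\,q^{k_i},\qquad
 f_if_{\ol i}=f_{\ol i}f_i,\label{eq:kf}\\
e_if_{\ol i}-f_{\ol i}e_i
 =k_{\ol i}\,q^{-k_{i+1}}-k_{\ol{i+1}}\,q^{-k_i}.\label{eq:ef}
\end{gather}
The comultiplication satisfies $\Delta(q^h)=q^h\otimes q^h$ and
\begin{equation}\label{eq:Delta}
\begin{gathered}
\Delta(e_i)=e_i\otimes q^{-h_i}+1\otimes e_i,\qquad
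\Delta(f_i)=f_i\otimes1+q^{h_i}\otimes f_i,\\
\Delta(k_{\ol1})=k_{\ol1}\otimes q^{k_1}+q^{-k_1}\otimes k_{\ol1}.
\end{gathered}
\end{equation}
We write $f_i^{(m)}=f_i^m/([1]\cdots[m])$. The subalgebras $U^+$,
$U^-$, $U^0$ are generated by $\{e_i,e_{\ol i}\}$,
$\{f_i,f_{\ol i}\}$, $\{q^h,k_{\ol j}\}$, respectively.

All modules, lattices and subspaces are $\Z/2$-graded, and
homomorphisms are even (see Remark~\ref{rem:grading}). A \emph{weight
module} is the direct sum of the spaces $M_\mu$ $(\mu\in P)$ on which
each $q^h$ acts by $q^{\mu(h)}$. It is a \emph{highest weight module}
with highest weight $\la$ if $M_\la$ is non-zero and
finite-dimensional, generates $M$, and is killed by all $e_i$ and
$e_{\ol i}$. The category $\Oint$ consists of the finite-dimensional
weight modules with weights in $P^{\ge0}$ such that
$k_{\ol j}M_\mu=0$ whenever $\mu_j=0$.

\begin{prop}[{\cite[Theorem 2.3, Proposition 6.2, Theorem 6.5]{GJKK}}]
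\label{prop:ss}
We have $U=U^-U^0U^+$. Each module in $\Oint$ is a direct sum of simple
highest weight modules whose highest weights lie in $\Lambda^+$.
\end{prop}

This is proved in \cite{GJKK} over $\C(q)$, and we use it over $\F$ as
in \cite{GJKKK1,GJKKK2}. (In each degree, $\Oint$ is the module
category of a finite-dimensional quotient of $U$ defined over $\C(q)$,
and semisimplicity survives field extension in characteristic zero.)

For $M\in\Oint$, let $M[\la]$ be the sum of the simple submodules with
highest weight $\la$. Then $M=\bigoplus_\la M[\la]$, and we put
$$M^+=\bigoplus_\la M[\la]_\la .$$
A non-zero $M\in\Oint$ is a highest weight module with highest weight
$\la$ exactly when $M=M[\la]$. In that case $M=U^-M_\la$, and so
\begin{equation}\label{eq:bound}
\dim M_{\la-\al_i}=\dim(f_iM_\la+f_{\ol i}M_\la)\le2\dim M_\la .
\end{equation}

\begin{lemma}\label{lem:top}
Let $M,M'\in\Oint$ be highest weight modules with highest weight $\la$.
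If $M_\la=\bigoplus_aX_a$ as a $U^0$-module, then $M=\bigoplus_aUX_a$
and $(UX_a)_\la=X_a$. Every $U^0$-isomorphism $M_\la\to M'_\la$ extends
to an isomorphism $M\to M'$.
\end{lemma}

\begin{proof}
For a $U^0$-submodule $X\subset M_\la$ we have $UX=U^-X$, so
$(UX)_\la=X$. By complete reducibility, a submodule of $M$ with zero
$\la$-weight space is zero. Both facts hold in any highest weight
module in $\Oint$ with highest weight $\la$. Apply the second one to
the kernel of $\bigoplus_aUX_a\to M$. For the last assertion, take the
submodule of $M\oplus M'$ generated by the graph of the given map, and
apply it to the kernels of the two projections.
\end{proof}

\begin{lemma}\label{lem:reflect}
Let $M$ be a finite-dimensional weight module with $M_\mu\ne0$ and
$M_{\mu+\al_i}=0$, so that $m=\mu_i-\mu_{i+1}\ge0$. Then
$k_{\ol i}f_i^{(m)}=f_i^{(m)}k_{\ol{i+1}}$ on $M_\mu$.
\end{lemma}

\begin{proof}
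Let $u\in M_\mu$. By \eqref{eq:ef},
$$z:=e_if_{\ol i}u=q^{-\mu_{i+1}}k_{\ol i}u-q^{-\mu_i}k_{\ol{i+1}}u.$$
If $m=0$, then $M_{\mu-\al_i}=0$ by Weyl symmetry. Hence $z=0$, which
is the assertion. Let $m\ge1$. Since $e_iz=0$, the vector
$f_{\ol i}u-f_iz/[m]$ is killed by $e_i$. Its $h_i$-weight is $m-2$, so
it is also killed by $f_i^{m-1}$. Thus
$f_i^{(m-1)}f_{\ol i}u=f_i^{(m)}z$. Iterating \eqref{eq:kf} gives
$k_{\ol i}f_i^m=q^mf_i^mk_{\ol i}-[m]f_i^{m-1}f_{\ol i}q^{k_i}$, and
therefore
\[
k_{\ol i}f_i^{(m)}u=f_i^{(m)}(q^mk_{\ol i}u-q^{\mu_i}z)
=f_i^{(m)}k_{\ol{i+1}}u.\qedhere
\]
\end{proof}

It follows that $\Oint$ is closed under tensor products. Indeed, the
vanishing condition on $k_{\ol1}$ is clear from \eqref{eq:Delta}. If
$\mu_{i+1}=0$, then $\mu+\al_i$ is not a weight and $f_i^{(m)}$ is
injective on the $\mu$-weight space. So the lemma carries the condition
from $k_{\ol i}$ to $k_{\ol{i+1}}$.

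\section{Crystal bases}

Let $M\in\Oint$. For $1\le i<n$, the even Kashiwara operators are the
linear maps given on vectors $f_i^{(s)}u$, where $u$ is a weight vector
with $e_iu=0$ and $f_i^{(s)}u\ne0$, by
$$\te_if_i^{(s)}u=f_i^{(s-1)}u,\qquad\tf_if_i^{(s)}u=f_i^{(s+1)}u
\qquad(f_i^{(-1)}=0).$$
The odd ones are $\tk_{\ol j}=q^{k_j-1}k_{\ol j}$ and
\begin{equation}\label{eq:odd}
\begin{aligned}
\teone&=-(e_1k_{\ol1}-qk_{\ol1}e_1)q^{k_1-1}=\tkone e_1-e_1\tkone,\\
\tfone&=-(k_{\ol1}f_1-qf_1k_{\ol1})q^{k_2-1}
 =(f_1\tkone-\tkone f_1)q^{k_2-k_1+1}.
\end{aligned}
\end{equation}
By \eqref{eq:cliff}, the $\tk_{\ol j}$ anticommute with one another, and
\begin{equation}\label{eq:square}
\tk_{\ol j}^{\,2}=\frac{1-q^{4\mu_j}}{1-q^4}\in1+q\A
\quad\text{on $M_\mu$ if $\mu_j>0$.}
\end{equation}

Put $I=\{1,\dots,n-1,\ol1\}$ and $\al_{\ol1}=\al_1$. By a
\emph{$\gln$-crystal} we mean the crystal of a finite-dimensional
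integrable $U_q(\gln)$-module. An \emph{abstract $\qn$-crystal} is a
$\gln$-crystal $B$ with weights in $P^{\ge0}$ and two further maps
$\teone,\tfone\colon B\to B\sqcup\{0\}$. These have weights $\al_1$ and
$-\al_1$, and $\tfone b=b'$ is equivalent to $b=\teone b'$ for
$b,b'\in B$. Connected components are taken with respect to all
$i\in I$, unless we say \emph{$\gln$-component}.

\begin{definition}[\cite{GJKKK1}]
A \emph{crystal lattice} of $M$ is a free $\A$-submodule
$L=\bigoplus_\mu L_\mu$, where $L_\mu=L\cap M_\mu$, which spans $M$ and
is stable under $\tkone$ and all $\te_i,\tf_i$ $(i\in I)$. We write
$\ol L=L/qL$, and $\ol E$ for the image in $\ol L$ of $E\subset L$.

A \emph{crystal basis} $(L,B,l_B)$ of $M$ consists of a crystal lattice
$L$, an abstract $\qn$-crystal $B$, and a decomposition
$\ol L=\bigoplus_{b\in B}l_b$ into non-zero $\tkone$-stable subspaces
$l_b\subset\ol L_{\wt b}$. For $X=\te_i$ or $\tf_i$ $(i\in I)$, we
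require that $Xl_b=0$ if $Xb=0$, and that $X$ maps $l_b$ isomorphically
onto $l_{Xb}$ otherwise.
\end{definition}

\begin{example}
The vector representation $\V$ has a basis of even vectors $v_j$ and
odd vectors $v_{\ol j}$ of weight $\ep_j$ $(1\le j\le n)$. The elements
$e_i,f_i$ act on each of the two families as on the natural
$U_q(\gln)$-module, and $k_{\ol j}$ exchanges $v_j$ with $v_{\ol j}$
and kills the other basis vectors. Let $\mathbf L$ be the $\A$-span of
this basis and $l_j=\C v_j\oplus\C v_{\ol j}$. This gives a crystal
basis with crystal $\B=\{1,\dots,n\}$, whose arrows are
$\tf_i(i)=i+1$ and $\tfone(1)=2$.
\end{example}

We use the following standard facts from \cite{Kas91,Kas94}.
\begin{enumerate}[{\rm(K1)}]
\item A lattice $L=\bigoplus L_\mu$ stable under $\te_i,\tf_i$ is
spanned by the vectors $f_i^{(s)}u$, where $u\in L$ is a weight vector
with $e_iu=0$.
\item A tensor product of ordinary crystal bases is a crystal basis.
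The operator $\tf_i$ acts on the first factor of $b_1\otimes b_2$ if
$\varphi_i(b_1)>\varepsilon_i(b_2)$, the operator $\te_i$ does so if
$\varphi_i(b_1)\ge\varepsilon_i(b_2)$, and otherwise they act on the
second factor. Here $\varepsilon_i(b)$ and $\varphi_i(b)$ are the
numbers of times that $\te_i$ and $\tf_i$ can be applied to $b$.
\item The Weyl group acts on each $\gln$-crystal by $w\mapsto S_w$.
On elements of weight $\mu$, with $m=\mu_i-\mu_{i+1}$, the map
$S_i=S_{s_i}$ is $\tf_i^{\,m}$ if $m\ge0$ and $\te_i^{\,-m}$ if
$m\le0$. Each $\gln$-component has a unique element killed by all even
$\te_i$, and is generated from it by the even $\tf_i$. The map
$S_{w_0}$ sends this element to the unique one killed by all even
$\tf_i$.
\end{enumerate}

\begin{theorem}\label{th:tensor}
Let $(L_j,B_j,l_{B_j})$ be a crystal basis of $M_j\in\Oint$ $(j=1,2)$.
Then $L_1\otimes_\A L_2$ and the subspaces $l_{b_1}\otimes l_{b_2}$
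form a crystal basis of $M_1\otimes M_2$. On its crystal
$B_1\otimes B_2$ the even operators act by {\rm(K2)}. The operators
$\teone,\tfone$ act on the first factor of $b_1\otimes b_2$ if
$(\wt b_2)_1=(\wt b_2)_2=0$, and on the second factor otherwise.
\end{theorem}

\begin{proof}
Fix $i<n$. Choose a basis of each $l_b$ with $\te_ib=0$ and move it
along the $i$-string by $\tf_i$. Since $\tf_i\te_i\tf_i=\tf_i$ on any
module, this is an ordinary crystal basis for the $i$-th copy of
$U_q(\mathfrak{sl}_2)$. So (K2) settles the even operators.

For the odd ones, \eqref{eq:Delta} and \eqref{eq:odd} give
\begin{align*}
\Delta(\tkone)&=\tkone\otimes q^{2k_1}+1\otimes\tkone,\\
\Delta(\teone)&=\teone\otimes q^{k_1+k_2}+1\otimes\teone
 -(1-q^2)\,\tkone\otimes e_1q^{2k_1},\\
\Delta(\tfone)&=\tfone\otimes q^{k_1+k_2}+1\otimes\tfone
 -(1-q^2)\,\tkone\otimes f_1q^{k_1+k_2-1}.
\end{align*}
Let $u=f_1^{(s)}u_0\in L_2$ be a non-zero vector of weight $\mu$ as in
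(K1), and put $t=s+\mu_1-\mu_2$. This is the largest integer with
$f_1^tu\ne0$, so $0\le t\le\mu_1$. We have $e_1u=[t+1]\te_1u$ and
$f_1u=[s+1]\tf_1u$. Hence
$$e_1q^{2k_1}u\in q^{2\mu_1-t}(1+q\A)\,\te_1u,\qquad
f_1q^{k_1+k_2-1}u\in q^{2\mu_1-t-1}(1+q\A)\,\tf_1u,$$
and the second vector is zero if $t=0$. So both operators preserve
$L_2$, and on $(\ol L_2)_\mu$ we have
\begin{equation}\label{eq:modq}
e_1q^{2k_1}=\delta_{\mu_1,0}\,\te_1,\qquad
f_1q^{k_1+k_2-1}=\delta_{\mu_1,1}\,\tf_1 .
\end{equation}
Thus $L_1\otimes L_2$ is a crystal lattice, and $\tkone$ preserves each
$l_{b_1}\otimes l_{b_2}$.

Now work on $l_{b_1}\otimes l_{b_2}$, with $\mu=\wt b_2$. If
$\mu_1=\mu_2=0$, only the first terms of $\Delta(\teone)$ and
$\Delta(\tfone)$ survive, as required. Otherwise the first terms
vanish. By \eqref{eq:modq}, the operators then act as
$1\otimes\teone$ and $1\otimes\tfone$, except for $\teone$ when
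$\mu_1=0$ and for $\tfone$ when $\mu_1=1$. In these two cases,
\eqref{eq:odd}, \eqref{eq:modq} and the definition of $\Oint$ give
$\teone=\tkone\te_1$ and $\tfone=\tf_1\tkone$, respectively, on
$l_{b_2}$. So, with $D=1\otimes\tkone-\tkone\otimes1$,
$$\Delta(\teone)=D\,(1\otimes\te_1),\qquad\text{respectively}\qquad
\Delta(\tfone)=(1\otimes\tf_1)\,D.$$
The same expressions with $1\otimes\tkone$ in place of $D$ are
$1\otimes\teone$ and $1\otimes\tfone$. The two terms of $D$
anticommute. By \eqref{eq:square}, if $(\wt b')_1=1$, then
$(1\otimes\tkone)^2=1$ and $D^2\in\{1,2\}$ on $l_{b_1}\otimes l_{b'}$,
so both operators are automorphisms of this space. Hence
$\Delta(\teone)$ and $\Delta(\tfone)$ have the same images on
$l_{b_1}\otimes l_{b_2}$ as $1\otimes\teone$ and $1\otimes\tfone$. This
proves the rule.
\end{proof}

Let $w_i=s_2\cdots s_is_1\cdots s_{i-1}$, so that $w_i(i)=1$ and
$w_i(i+1)=2$. On an abstract $\qn$-crystal put
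$\te_{\ol i}=S_{w_i}^{-1}\teone S_{w_i}$. We call $\te_i$ and
$\te_{\ol i}$ $(1\le i<n)$ the \emph{raising operators}; they have
weight $\al_i$. An element killed by all of them is a \emph{highest
weight vector}. Every connected component contains one, namely any
element of maximal weight. We also note that
\begin{equation}\label{eq:extremal}
\te_1S_{w_i}c=0\quad\text{if $c$ is killed by all even $\te_j$,}
\end{equation}
because $\wt c+\al_i$ is not a weight of the $\gln$-component of $c$.

We regard the elements of $\B^{\otimes N}$ as words, on which
Theorem~\ref{th:tensor} gives the following rules. The operators
$\teone$ and $\tfone$ act on the last letter that belongs to $\{1,2\}$,
and give $0$ if there is none. For the even operators, treat each $i$
as a left bracket and each $i+1$ as a right bracket, and call the
unpaired letters \emph{free}. The free letters form a subword
$(i+1)^s\,i^t$. The operator $\te_i$ lowers the last free $i+1$, the
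operator $\tf_i$ raises the first free $i$, and $S_i$ changes the
subword to $(i+1)^t\,i^s$. No $i$ is free exactly when each suffix has
at least as many letters $i+1$ as letters $i$.

For $k\ge2$, call a word \emph{$k$-strict} if each suffix that contains
$k-1$ or $k$ has more letters $k$ than letters $k-1$. Every word counts
as $1$-strict. A word is \emph{strict} if it is $k$-strict for all $k$,
that is, if $w_0\wt(z)\in\Lambda^+$ for each of its suffixes $z$.

\begin{prop}\label{prop:words}
A word $b$ is strict if and only if $S_{w_0}b$ is a highest weight
vector.
\end{prop}

\begin{proof}
Each condition implies that all even $\tf_i$ kill $b$, so we assume
this. Thus every suffix of $b$ has at least as many letters $k$ as
letters $k-1$. Let $r_k(x)$ be the position of the last $k$ in a word
$x$, or $0$ if there is none, and put
$$p_m=r_1(S_1S_2\cdots S_{m-1}b)\qquad(1\le m\le n).$$
Since $S_2,\dots,S_{n-1}$ do not affect the letters $1$, we have
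$r_1(S_wb)=p_m$ whenever $w(m)=1$.

\smallskip
\emph{Step 1: $S_{w_0}b$ is a highest weight vector if and only if
$p_m\ne p_{m-1}$ for each letter $m\ge2$ that occurs in $b$.}

Let $m=n+1-i$ and $x=S_{w_i}S_{w_0}b$. Then $r_1(x)=p_m$ and
$r_1(S_1x)=p_{m-1}$. By \eqref{eq:extremal}, every $2$ in $x$ is paired
with a $1$, so $S_1$ raises all the free letters $1$ and changes
nothing else. If $m$ does not occur in $b$, then $x$ contains no $1$,
hence no $2$, and $\teone x=0$. If $m$ occurs in $b$, then
$$\teone x=0\iff\text{the last $1$ of $x$ is free}\iff
r_1(S_1x)\ne r_1(x).$$

\smallskip
\emph{Step 2: computation of $p_m$.}

Fix $m$, and put $y_m=b$ and $y_{k-1}=S_{k-1}y_k$ for $m\ge k\ge2$. We
claim that $y_k$ has its letters $<k$ in the same positions as $b$, and
has a $k$ wherever $b$ does. Indeed, if this holds for $y_k$, then no
$k-1$ is free in the $(k-1,k)$-bracketing of $y_k$. So $y_{k-1}$ is
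obtained by lowering all the free letters $k$, and the claim holds for
$y_{k-1}$. Next we show:
\begin{equation}\label{eq:track}
\text{if $y_k$ is $k$-strict and contains $k$, then $p_m=r_k(y_k)$.}
\end{equation}
For $k=1$ this is the definition of $p_m$. Let $k>1$ and $t=r_k(y_k)$.
By strictness, no $k-1$ follows position $t$, and the $k$ in this
position is free. So it becomes the last $k-1$ of $y_{k-1}$. A suffix
that includes position $t$ has more letters $k-1$ in $y_{k-1}$ than in
$b$, and hence more letters $k-1$ than letters $k-2$. A shorter suffix
contains neither letter. Thus $y_{k-1}$ is $(k-1)$-strict, and
\eqref{eq:track} follows by induction on $k$.

In particular, $p_m=r_m(b)$ whenever $b$ is $m$-strict; both sides are
$0$ if $m$ does not occur. So a strict word satisfies the condition of
Step~1.

If $b$ is not strict, take the least $m$ for which it is not
$m$-strict. Some suffix has the same positive number of letters $m$ and
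$m-1$, and all of these are paired with one another. Hence every free
$m$ lies to the left of the last $m-1$. Lowering these letters
preserves $r_{m-1}$ and $(m-1)$-strictness. Applying \eqref{eq:track}
to $y_{m-1}$ gives $p_m=r_{m-1}(b)=p_{m-1}$, so the condition of Step~1
fails.
\end{proof}

\begin{corollary}\label{cor:pieri}
Let $B$ be a connected component of $\B^{\otimes N}$ with only one
highest weight vector $b_\la$, of weight $\la$. Then the highest weight
vectors of $\B\otimes B$ are exactly the elements
$$c_j=1\otimes\tf_1\cdots\tf_{j-1}b_\la\qquad(\la+\ep_j\in\Lambda^+),$$
and $\wt c_j=\la+\ep_j$.
\end{corollary}

\begin{proof}
The only strict word in $B$ is $S_{w_0}b_\la$. So the strict words in
$\B\otimes B$ are the words $(n+1-j)\otimes S_{w_0}b_\la$ with
$\la+\ep_j\in\Lambda^+$. The highest weight vectors are their images
$c_j$ under $S_{w_0}$.

Write $c_j=a\otimes z$, so that $z$ lies in the $\gln$-component of
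$b_\la$. As the even $\te_i$ kill $c_j$, we have $a=1$ and $\te_iz=0$
for $2\le i<n$. Since $\wt z=\la-\al_1-\dots-\al_{j-1}$, we can write
$z=\tf_{i_1}\cdots\tf_{i_{j-1}}b_\la$ for a permutation
$(i_1,\dots,i_{j-1})$ of $(1,\dots,j-1)$. Suppose that $t$ is the first
index with $i_t\ne t$. Then $i_t>t$, so $\tf_{i_t}$ commutes with
$\tf_1,\dots,\tf_{t-1}$. This gives $\te_{i_t}z\ne0$, a contradiction.
\end{proof}

\section{Existence and uniqueness}

We can now state and prove the theorem of \cite{GJKKK1,GJKKK2}. For a
highest weight module $M\in\Oint$ with highest weight $\la$, call a
free $\A$-submodule of $M_\la$ \emph{admissible} if it spans $M_\la$
and is stable under $\tk_{\ol1},\dots,\tk_{\ol n}$.

\begin{theorem}\label{th:main}\hfill
\begin{enumerate}[{\rm(a)}]
\item Let $M\in\Oint$ be a highest weight module with highest weight
$\la\in\Lambda^+$. For every crystal basis $(L,B,l_B)$ of $M$, the
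lattice $L_\la$ is admissible. Conversely, for every admissible
$E\subset M_\la$, there is a unique crystal basis of $M$ such that
$$L_\la=E,\qquad B_\la=\{b_\la\},\qquad l_{b_\la}=E/qE,\qquad
\text{$B$ is connected.}$$
The abstract $\qn$-crystal $B$ depends only on $\la$; we denote it by
$B(\la)$.

\item The only highest weight vector of $B(\la)$ is $b_\la$.

\item The highest weight vectors of $\B\otimes B(\la)$ are the elements
$1\otimes\tf_1\cdots\tf_{j-1}b_\la$ with $\la+\ep_j\in\Lambda^+$.

\item Every crystal basis $(L,B,l_B)$ of a module $M\in\Oint$ splits as
$$M=\bigoplus_aM_a,\qquad L=\bigoplus_aL_a,\qquad B=\bigsqcup_aB_a.$$
Here $M_a$ is a highest weight submodule with highest weight
$\la_a\in\Lambda^+$, $B_a\simeq B(\la_a)$, $L_a=L\cap M_a$,
$L_a/qL_a=\bigoplus_{b\in B_a}l_b$, and $(L_a,B_a,l_{B_a})$ is a
crystal basis of $M_a$.

\item Let $M$ be as in {\rm(a)}, with a crystal basis
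$(L,B(\la),l_{B(\la)})$ such that $l_{b_\la}=L_\la/qL_\la$. Then, with
$j$ running over the indices for which $\la+\ep_j\in\Lambda^+$,
$$\V\otimes M=\bigoplus_jM_j,\qquad
\mathbf L\otimes L=\bigoplus_jL_j,\qquad
\B\otimes B(\la)=\bigsqcup_jB_j.$$
Here $M_j$ is a highest weight module with highest weight $\la+\ep_j$
and $\dim(M_j)_{\la+\ep_j}=2\dim M_\la$. Moreover
$L_j=(\mathbf L\otimes L)\cap M_j$, $B_j\simeq B(\la+\ep_j)$ and
$L_j/qL_j=\bigoplus_{b\in B_j}l_b$.
\end{enumerate}
\end{theorem}

We begin by transferring the raising operators to modules. Define $S_i$
on $M\in\Oint$ by the formula in (K3); it is an involution. Define
$\te_{\ol i}$ on $M$ by the same word in the $S_k$ and $\teone$ as on
crystals. Like $\te_i$ and $\tf_i$, these operators preserve submodules
and crystal lattices. In a crystal basis they map $l_b$ isomorphically
onto the subspace indexed by the image of $b$, or to zero if that image
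is $0$.

For a crystal lattice $L$, put $L^+=L\cap M^+$, and let
$H(L)\subset\ol L$ be the common kernel of the raising operators. Since
$\la+\al_i$ is not a weight of $M[\la]$, these operators kill $M^+$.
Thus
\begin{equation}\label{eq:incl}
L^+/qL^+=\ol{L^+}\subset H(L).
\end{equation}
We say that $L$ has the \emph{lifting property} if equality holds. In a
crystal basis, $H(L)$ is the sum of the $l_b$ over all highest weight
vectors $b$, because each raising operator is injective on the elements
of $B$ that it does not kill.

For $E\subset M$, let $\gen E$ be the $\A$-span of the sets $XE$, where
$X$ runs over all monomials in $\te_i,\tf_i$ $(i\in I)$. It lies in
$UE$. The definition of a crystal basis gives:
\begin{equation}\label{eq:gen}
\text{if $E\subset L$ and $\ol E=l_b$, then
$\ol{\gen E}=\textstyle\bigoplus_{b'}l_{b'}$,}
\end{equation}
where $b'$ runs over the connected component of $b$.

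Finally, let $r=\ell(\la)$. On $M[\la]_\la$ we have $\tk_{\ol j}=0$ for
$j>r$. For $j\le r$, divide $\tk_{\ol j}$ by the square root in $1+q\A$
of the scalar \eqref{eq:square}. The resulting operators define an
action of the complex Clifford superalgebra $C_r$ on $r$ odd
generators, and this action determines that of $U^0$. The superalgebra
$C_r$ is semisimple, with a single simple module up to parity change.
So for every admissible $E$, the map $E\to E/qE$ has a $C_r$-linear
section. Any such section induces an isomorphism
\begin{equation}\label{eq:section}
\A\otimes_\C(E/qE)\simeq E\quad\text{of $\A\otimes_\C C_r$-modules.}
\end{equation}

\begin{lemma}\label{lem:clifford}
Let $L$ be a crystal lattice of $M\in\Oint$. Then
$L^+_\la\subset M[\la]_\la$ is admissible. In a crystal basis, every
$l_b\subset\ol{L^+_\la}$ is a $C_r$-submodule.
\end{lemma}

\begin{proof}
Let $i<j$ and $\mu=s_{i+1}\cdots s_{j-1}\la$. The weight $\mu+\al_i$ is
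conjugate to $\la+\ep_i-\ep_j$, so it is not a weight of $M[\la]$. By
Lemma~\ref{lem:reflect}, $\tk_{\ol i}S_i=S_i\tk_{\ol{i+1}}$ on
$M[\la]_\mu$. Taking $i=j-1,\dots,1$ in turn, we get
$$\tk_{\ol j}=S_{j-1}\cdots S_1\,\tkone\,S_1\cdots S_{j-1}
\quad\text{on $M[\la]_\la$.}$$
The right-hand side preserves $L$ and every $l_b$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $(L,B,l_B)$ be a crystal basis of $M$ with the lifting property.
For each highest weight vector $a\in B$, let $B_a$ be its connected
component. Then $B=\bigsqcup_aB_a$; in particular, $a$ is the only
highest weight vector of $B_a$. Moreover $M=\bigoplus_aM_a$ and
$L=\bigoplus_aL_a$, where $M_a$ is a highest weight module with highest
weight $\wt a$, $L_a=L\cap M_a$, and $(L_a,B_a,l_{B_a})$ is a crystal
basis of $M_a$.
\end{lemma}

\begin{proof}
By hypothesis and Lemma~\ref{lem:clifford},
$\ol{L^+_\la}=\bigoplus_{\wt a=\la}l_a$ as a $C_r$-module. By
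\eqref{eq:section}, this lifts to a decomposition
$L^+_\la=\bigoplus E_a$ with $\ol{E_a}=l_a$. Put $M_a=UE_a$ and
$L_a=\gen{E_a}\subset L\cap M_a$. Lemma~\ref{lem:top} gives
$M=\bigoplus_aM_a$.

Every component of $B$ contains a highest weight vector. So
\eqref{eq:gen} and Nakayama's lemma give $L=\sum_aL_a$. This sum is
direct, since $L_a\subset M_a$. Hence $L_a=L\cap M_a$ and
$\ol L=\bigoplus_a\ol{L_a}$. As $\ol{L_a}=\bigoplus_{b\in B_a}l_b$ by
\eqref{eq:gen}, the components $B_a$ are pairwise disjoint, and the
lemma follows.
\end{proof}

Call $\la\in\Lambda^+$ \emph{good} if some highest weight module in
$\Oint$ with highest weight $\la$ has a crystal basis whose crystal is
a connected component of $\B^{\otimes|\la|}$ with only one highest
weight vector. For a good $\la$, fix such a crystal and call it
$B(\la)$. Every element of weight $\la$ in it is a highest weight
vector, so $B(\la)_\la$ is a single element $b_\la$.

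\begin{lemma}\label{lem:transfer}
Let $\la$ be good, let $M\in\Oint$ be any highest weight module with
highest weight $\la$, and let $E\subset M_\la$ be admissible. Then $M$
has a crystal basis with crystal $B(\la)$ and lattice $L=\gen E$, and
$L_\la=E$.
\end{lemma}

\begin{proof}
Take a module $M^0$ with a crystal basis $(L^0,B(\la),(l^0_b))$ as in
the definition of goodness. We may replace $M^0$, $L^0$ and each
$l^0_b$ by a direct sum of copies of themselves and of their parity
changes, keeping the index set $B(\la)$. So we may assume that the
$C_r$-module $E/qE$ is a direct summand of $\ol{L^0_\la}$. By
\eqref{eq:section} and Lemma~\ref{lem:top}, we may then assume that
$M^0=M\oplus M'$ and $L^0_\la=E\oplus E'$ with $E'\subset M'$.

By \eqref{eq:gen} and Nakayama's lemma, $L^0=\gen E\oplus\gen{E'}$.
Each $b\in B(\la)$ equals $Xb_\la$ for some monomial $X$, and then
$l^0_b=X\ol E\oplus X\ol{E'}$. Hence
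$l_b:=l^0_b\cap\ol{\gen E}=X\ol E$ is non-zero, and the whole crystal
basis splits along $M\oplus M'$. Its first summand is the required
crystal basis.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $M\in\Oint$, and suppose that every $\la$ with $M[\la]\ne0$ is
good. Then every crystal lattice $L$ of $M$ has the lifting property.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:clifford} and~\ref{lem:transfer},
$L'=\bigoplus_\la\gen{L^+_\la}\subset L$ is a crystal lattice of $M$
with $H(L')=L^+/qL^+$. The map $L'/qL'\to L/qL$ commutes with the
raising operators, and it is injective on $H(L')$ by \eqref{eq:incl}.
A non-zero vector of maximal weight in its kernel would lie in $H(L')$,
so the kernel is zero. Both spaces have dimension $\dim M$. The map is
therefore an isomorphism, and it carries $H(L')$ onto $H(L)$.
\end{proof}

\begin{prop}\label{prop:good}
Every strict partition is good.
\end{prop}

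\begin{proof}
We use induction, ordering strict partitions by increasing size, and
those of equal size in decreasing lexicographic order. The trivial
module shows that $0$ is good. Let $\nu\ne0$, and put $r=\ell(\nu)$ and
$\la=\nu-\ep_r$. Then $\la$ is good. The set
$J=\{j\,;\,\la+\ep_j\in\Lambda^+\}$ contains $r$ and lies in
$\{1,\dots,r+1\}$. For $j\in J$ with $j<r$, the partition $\la+\ep_j$
precedes $\nu$, so it is good.

Take a highest weight module $N$ with a crystal basis whose crystal is
$B(\la)$. By Theorem~\ref{th:tensor}, $M=\V\otimes N$ has a crystal
basis $(L,\B\otimes B(\la),(l_b))$. As $B(\la)$ is connected, all the
$l_b$ have the same dimension $d=2\dim N_\la$. By
Corollary~\ref{cor:pieri}, $H(L)=\bigoplus_{j\in J}l_{c_j}$. So
\eqref{eq:incl} gives
$$M=\bigoplus_{j\in J}M_j,\qquad M_j:=M[\la+\ep_j],\qquad
d_j:=\dim(M_j)_{\la+\ep_j}\le d.$$
It suffices to show that $d_j\ge d$ for all $j\in J$. For then $L$ has
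the lifting property, and Lemma~\ref{lem:split}, applied to the
component of $c_r$, shows that $\nu$ is good.

For $j\le r$, let $M_{<j}=\bigoplus_{i<j}M_i$, and let $K_j\subset\ol L$
be the image of the crystal lattice $L\cap M_{<j}$. The space $K_j$ is
stable under all $\te_i,\tf_i$ $(i\in I)$, and its weight spaces have
the same dimensions as those of $M_{<j}$. By Lemma~\ref{lem:lift}, the
space $K_j\cap H(L)=H(L\cap M_{<j})$ has only the weights $\la+\ep_i$
with $i<j$. Hence
\begin{equation}\label{eq:miss}
K_j\cap l_{c_k}=0\quad\text{for all $k\in J$ with $k\ge j$.}
\end{equation}
The weight $\la+\ep_j$ does not occur in $M_i$ for $i>j$. So, for
$j\in J$ with $j\le r$,
$$d_j=\dim\ol L_{\la+\ep_j}-\dim(K_j)_{\la+\ep_j}\ge\dim l_{c_j}=d.$$

It remains to consider $r+1\in J$, which forces $\nu_r\ge3$. Put
$\mu=\la+\ep_{r+1}=\nu-\al_r$. By \eqref{eq:bound},
\begin{equation}\label{eq:codim}
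\dim\ol L_\mu-\dim(K_r)_\mu=\dim(M_r)_\mu+d_{r+1}\le2d+d_{r+1}.
\end{equation}
The word $x=S_{w_r}c_r$ has $\nu_r$ letters $1$ and no letter $2$.
Consider the three words
$$x_1=\tf_1x,\qquad x_2=\tfone x,\qquad x_3=S_{w_r}c_{r+1}$$
of weight $w_r\mu$. The word $x_1$ is obtained by raising the first $1$
of $x$, and $x_2$ by raising the last. Using \eqref{eq:extremal} and
$\te_{\ol r}c_{r+1}=0$ for $x_3$, we find
$$\te_1x_1=\teone x_2=x,\qquad
\teone x_1=\te_1x_2=\te_1x_3=\teone x_3=0.$$
In particular, the three words are distinct. Since $K_r$ is stable
under the $S_i$, \eqref{eq:miss} shows that it meets $l_x$ and
$l_{x_3}$ trivially. Suppose that $u_1+u_2+u_3\in K_r$ with
$u_k\in l_{x_k}$. Applying $\te_1$ and $\teone$ gives
$\te_1u_1,\ \teone u_2\in K_r\cap l_x=0$. So $u_1=u_2=0$, and then
$u_3=0$. Thus $K_r$ has codimension at least $3d$ in weight $w_r\mu$,
and hence also in weight $\mu$. Now \eqref{eq:codim} gives
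$d_{r+1}\ge d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(a) The first assertion is Lemma~\ref{lem:clifford}. By
Proposition~\ref{prop:good} and Lemma~\ref{lem:transfer}, a crystal
basis with the four stated properties exists, and its crystal is
$B(\la)$. For any crystal basis with these properties, \eqref{eq:gen}
and Nakayama's lemma give $L=\gen E$. The $l_b$ are then exactly the
non-zero subspaces $X\ol E$, where $X$ is a monomial in $\te_i,\tf_i$
$(i\in I)$. These subspaces determine the weights and arrows of $B$. So
the crystal basis is unique, up to renaming the elements of $B$.

(b) and (c) follow from the choice of $B(\la)$ and
Corollary~\ref{cor:pieri}.

(d) By Proposition~\ref{prop:good} and Lemma~\ref{lem:lift}, $L$ has
the lifting property, so Lemma~\ref{lem:split} applies. Each $B_a$ is
connected, and $a$ is its only element of weight $\la_a=\wt a$. Hence
$B_a\simeq B(\la_a)$ by (a).

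(e) Apply (d) to the crystal basis of $\V\otimes M$ given by
Theorem~\ref{th:tensor}. By (b) and (c), the summands are indexed by
the vectors $c_j$ with $\la+\ep_j\in\Lambda^+$. Finally,
$\dim(M_j)_{\la+\ep_j}=\dim l_{c_j}=2\dim M_\la$.
\end{proof}

\begin{remark}\label{rem:grading}
If the $M_a$ in (d) are to be graded, the $l_b$ must be graded too.
Indeed, the lines $\C(v_j\pm v_{\ol j})$ would give the simple module
$\V$ the crystal $\B\sqcup\B$. If one allows ungraded lattices and
subspaces, the theorem and its proof remain valid with ungraded $M_a$,
for three reasons. Lemma~\ref{lem:top} still holds: a submodule with
zero $\la$-weight space generates a graded one with the same property.
The algebra $C_r$ is semisimple as an ordinary algebra, and each of its
simple modules occurs in every non-zero graded module. The proof of
Theorem~\ref{th:tensor} uses only the grading of the first factor,
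which is always $\V$.
\end{remark}

\begin{thebibliography}{GJKKK3}

\bibitem[BKK]{BKK}
G. Benkart, S.-J. Kang, M. Kashiwara,
\emph{Crystal bases for the quantum superalgebra
$U_q(\mathfrak{gl}(m,n))$},
J. Amer. Math. Soc. \textbf{13} (2000), 295--331.

\bibitem[CK]{CK}
S.-I. Choi, J.-H. Kwon,
\emph{Crystals and Schur $P$-positive expansions},
arXiv:1707.02513.

\bibitem[GHPS]{GHPS}
M. Gillespie, G. Hawkes, W. Poh, A. Schilling,
\emph{Characterization of queer supercrystals},
J. Combin. Theory Ser. A \textbf{173} (2020); arXiv:1809.04647.

\bibitem[GJKK]{GJKK}
D. Grantcharov, J. H. Jung, S.-J. Kang, M. Kim,
\emph{Highest weight modules over quantum queer superalgebra
$U_q(\qn)$},
Comm. Math. Phys. \textbf{296} (2010), 827--860.

\bibitem[GJKKK1]{GJKKK1}
D. Grantcharov, J. H. Jung, S.-J. Kang, M. Kashiwara, M. Kim,
\emph{Quantum queer superalgebra and crystal bases},
Proc. Japan Acad. Ser. A Math. Sci. \textbf{86} (2010), 177--182.

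\bibitem[GJKKK2]{GJKKK2}
D. Grantcharov, J. H. Jung, S.-J. Kang, M. Kashiwara, M. Kim,
\emph{Crystal bases for the quantum queer superalgebra},
J. Eur. Math. Soc. \textbf{17} (2015), 1593--1627.

\bibitem[GJKKK3]{GJKKK3}
D. Grantcharov, J. H. Jung, S.-J. Kang, M. Kashiwara, M. Kim,
\emph{Crystal bases for the quantum queer superalgebra and semistandard
decomposition tableaux},
Trans. Amer. Math. Soc. \textbf{366} (2014), 457--489.

\bibitem[Kas90]{Kas90}
M. Kashiwara,
\emph{Crystalizing the $q$-analogue of universal enveloping algebras},
Comm. Math. Phys. \textbf{133} (1990), 249--260.

\bibitem[Kas91]{Kas91}
M. Kashiwara,
\emph{On crystal bases of the $q$-analogue of universal enveloping
algebras},
Duke Math. J. \textbf{63} (1991), 465--516.

\bibitem[Kas94]{Kas94}
M. Kashiwara,
\emph{Crystal bases of modified quantized enveloping algebra},
Duke Math. J. \textbf{73} (1994), 383--413.

\bibitem[Ol]{Ol}
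G. Olshanski,
\emph{Quantized universal enveloping superalgebra of type $Q$ and a
super-extension of the Hecke algebra},
Lett. Math. Phys. \textbf{24} (1992), 93--102.

\bibitem[Ser]{Ser}
A. Sergeev,
\emph{Tensor algebra of the identity representation as a module over
the Lie superalgebras $GL(n,m)$ and $Q(n)$},
Mat. Sb. (N.S.) \textbf{123} (1984), 422--430.

\end{thebibliography}

\end{document}
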